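\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\tF{\tilde{F}}
\def\W{\tilde{S}_n}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\K{\mathbb{K}}
\def\PP{\mathbb{P}}
\def\A{{\mathcal A}}
\def\LL{{\mathcal L}}
\def\ii{{\mathbf i}}
\def\om{\omega}
\def\la{\lambda}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nor}{N}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[A Borel--Weil theorem for affine Stanley functions]
{A Borel--Weil theorem for affine Stanley symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every affine Stanley symmetric function, in any finite
number of variables, is the trace of a product of Demazure operators,
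and is the character of the sections of a line bundle on a Lusztig
variety. We deduce a Weyl-type formula for the affine Schur (dual
$k$-Schur) functions, and show that all normalized affine Stanley
polynomials are Lorentzian.
\end{abstract}
\maketitle

\section{Introduction}

The {\it affine Stanley symmetric functions} $\tF_w$ of
Lam~\cite{Lam} count factorizations of an affine permutation
$w\in\W$. They include Stanley's functions $F_w$~\cite{Sta}, the skew
Schur functions, and the cylindric skew Schur functions. They also
include the {\it affine Schur functions} $\tF_\la$, which are the dual
$k$-Schur functions of Lapointe and Morse~\cite{LM} and represent the
Schubert classes in the cohomology of the affine
Grassmannian~\cite{Lam2}.

Much of the theory of $F_w$ rests on the fact that it is a character
of $GL_m$. Magyar~\cite{Mag} realized Schubert polynomials and their
stable limits by line bundles on Bott--Samelson varieties, and so
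expressed them by Demazure operators. The functions $\tF_w$ are
usually not Schur positive, so they are not characters of $GL_m$.
The other classical tool, the Lascoux--Sch\"utzenberger tree, is also
missing: Lam and Shimozono~\cite{LS} proved the affine form of the
identity behind it, but found that it does not give a recursion. For
the $k$-Schur functions, which are dual to the $\tF_\la$, a closed
formula was obtained by Blasiak, Morse, Pun and Summers~\cite{BMPS}.

Huh, Matherne, M\'esz\'aros and St.~Dizier~\cite{HMMS} proved that
normalized Schur polynomials are {\it Lorentzian} in the sense
of~\cite{BH}, so that Kostka numbers are log-concave along roots.
Their conjecture for skew Schur polynomials was recently proved
in~\cite{Ng,Zha}, and a proof of their conjecture for Schubert
polynomials has been announced in~\cite{NW}. In the affine case Wang,
Zhang and Zhang~\cite{WZZ} showed that the support of $\tF_w$ is
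M-convex, which is a necessary condition for the Lorentzian property.

In this article we extend Magyar's theory to all affine permutations.
The product of Demazure operators is replaced by its {\it trace}
(Theorem~\ref{t:trace}), and the Bott--Samelson variety by a variety
of closed galleries of the kind introduced by Lusztig~\cite{Lus}
(Theorem~\ref{t:BW}). This gives a closed formula for every Schubert
class $\tF_\la$ (Theorem~\ref{t:Weyl}) and the Lorentzian property for
every $\tF_w$ (Theorem~\ref{t:Lor}). We do not solve the problem,
raised in~\cite{LS}, of finding a counting rule for the expansion of
$\tF_w$ in the $\tF_\la$; see Section~\ref{ss:coeff}.

\section{Affine Stanley symmetric functions}
\subsection{Affine permutations and their codes}
Fix $n\ge2$ and $m\ge1$. The group $\W$ consists of the bijections
$w:\Z\to\Z$ with $w(i+n)=w(i)+n$ and $\sum_{i=1}^n(w(i)-i)=0$. Its
Coxeter generator $s_i$ exchanges $i+kn$ and $i+1+kn$ for all $k$. An
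{\it inversion} of $w$ is a pair $p<q$ with $w(p)>w(q)$. The length
$\ell(w)$ is the number of inversions up to translation by $n$
\cite[\S8.3]{BB}.

The {\it code} of $w$ will mean the $n$-periodic sequence
\[
c_j=c_j(w)=\#\{p<w^{-1}(j)\mid w(p)>j\}.
\]

\begin{lem}\label{l:code}
\begin{enumerate}
\item Some $c_j$ is zero.
\item Suppose that $c_j\le m$ for all $j$, and put
$P_j=\{p<j+m\mid w(p)\ge j\}$. Then $|P_j|=m$,
\[
P_j\sqcup\{j+m\}=P_{j+1}\sqcup\{w^{-1}(j)\},
\]
and exactly $c_j$ elements of $P_{j+1}$ are smaller than $w^{-1}(j)$.
\end{enumerate}
\end{lem}
\begin{proof}
If $q$ maximizes $w(q)-q$ then $c_{w(q)}=0$. This proves (1).

For all integers $a$ and $j$ we have
\[
\#\{p<a\mid w(p)\ge j\}-\#\{p\ge a\mid w(p)<j\}=a-j,
\]
since this holds for the identity and the left side is unchanged by
$w\mapsto ws_i$. Taking $a=w^{-1}(j)$ gives $w^{-1}(j)-j\le c_j\le m$.
Thus $w(p)\ge p-m$ for all $p$. For $a=j+m$ the second set is
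therefore empty, and $|P_j|=m$. Both sides of the equation in (2) are
equal to $\{p\le j+m\mid w(p)\ge j\}$. The last assertion is now the
definition of $c_j$.
\end{proof}

\subsection{Cyclically decreasing factorizations}
For a proper subset $A\subset\Z/n\Z$ let $w(A)$ be the product of the
commuting elements $s_bs_{b-1}\dotsm s_a$, where $\{a,\dotsc,b\}$ runs
over the maximal cyclic intervals of $A$. In $m$ variables, the affine
Stanley symmetric function is
\begin{equation}\label{e:def}
\tF_w(x)=\tF_w(x_1,\dotsc,x_m)=\sum x_1^{|A_1|}\dotsm x_m^{|A_m|},
\end{equation}
summed over all factorizations $w=w(A_1)\dotsm w(A_m)$ with
$\sum_i|A_i|=\ell(w)$. We write $K_{w,\alpha}$ for the coefficient of
$x^\alpha$.

Call $w$ {\it Grassmannian} if $w(1)<\dotsb<w(n)$. The rule
\begin{equation}\label{e:shape}
\la_i=\#\{1\le j\le n\mid c_j(w)\ge i\}
\end{equation}
is a bijection from Grassmannian elements to partitions with
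$\la_1<n$, and the affine Schur function is $\tF_\la=\tF_w$;
see~\cite{Lam}.

\subsection{Demazure operators and traces}
Let $R=\Z[x_1,\dotsc,x_m]$, with fraction field $\K$. Let
$\tau_i\in S_m$ exchange $x_i$ and $x_{i+1}$. An element of $\K$ also
denotes the operator of multiplication by it. Put
\[
\partial_i=\frac{1}{x_i-x_{i+1}}(1-\tau_i),\qquad
\pi_i=\partial_ix_i=1+x_{i+1}\partial_i,\qquad
\om_a=x_1x_2\dotsm x_a,
\]
with $\om_0=1$. Note that $\om_a$ commutes with $\partial_i$ and
$\pi_i$ for $i\ne a$. These operators are linear over the field
$\K^{S_m}$, over which $\K$ has dimension $m!$. We write $\Tr$ for the
trace of a $\K^{S_m}$-linear operator on $\K$.

\begin{lem}\label{l:Tr}
If $D=\sum_{\sigma\in S_m}f_\sigma\,\sigma$ with $f_\sigma\in\K$, then
$\Tr D=\sum_{\sigma\in S_m}\sigma(f_{\rm id})$.
\end{lem}
\begin{proof}
Extending scalars to $\K$ turns $\K$ into a product of copies of $\K$
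indexed by $S_m$. Multiplication by $f$ becomes diagonal with entries
$\sigma(f)$, and each $\sigma\ne{\rm id}$ permutes the copies without
fixing any.
\end{proof}

\section{Trace formula and affine Borel--Weil theorem}
\subsection{Trace formula}
For $0\le c\le m$ define
\[
D_c=\om_c\,\pi_{c+1}\pi_{c+2}\dotsm\pi_{m-1},
\]
where the product of the $\pi_i$ is empty for $c\ge m-1$. Put $D_c=0$
for $c>m$. All our results derive from the following theorem.

\begin{thm}\label{t:trace}
For every $w\in\W$, with code $(c_j)$,
\[
\tF_w(x_1,\dotsc,x_m)=\Tr\,(D_{c_1}D_{c_2}\dotsm D_{c_n}).
\]
\end{thm}

\begin{example}\label{x:main}
Let $n=4$ and $w=[-1,4,1,6]$ in window notation. The code is
$(2,0,2,0)$. For $m=3$ the operator is
\[
\om_2\pi_1\pi_2\,\om_2\pi_1\pi_2=\om_2(\pi_1\pi_2\pi_1)\om_2\pi_2 .
\]
The image of $\pi_1\pi_2\pi_1$ is the line $\K^{S_3}$, so the trace is
\[
\pi_1\pi_2\pi_1\bigl(\om_2\,\pi_2(\om_2)\bigr)
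=\pi_1\pi_2\pi_1(x_1^2x_2^2+x_1^2x_2x_3)=s_{22}+s_{211}.
\]
\end{example}

\subsection{Affine Borel--Weil theorem}
Let $V=\C^m$, and let $T\subset GL(V)$ be the diagonal torus. We name
its characters so that the coordinate functions in $V^*$ have weights
$x_1,\dotsc,x_m$. Fix a general element $g\in T$.

Suppose that $c_j\le m$ for all $j$; otherwise $\tF_w(x)=0$. Let $Y_w$
be the variety of sequences $(E^0,\dotsc,E^n)$ of complete flags in
$V$ such that $E^n=gE^0$ and, for $1\le j\le n$,
\begin{equation}\label{e:card}
E^j_a=E^{j-1}_a\quad(a\le c_j),\qquad
E^j_a\subset E^{j-1}_{a+1}\quad(c_j<a<m).
\end{equation}
The torus $T$ acts on $Y_w$ and on the line bundle
$\LL_w=\bigotimes_{j=1}^n\det(E^j_{c_j})^*$.

\begin{thm}\label{t:BW}
The variety $Y_w$ is smooth, projective and irreducible. We have
$H^i(Y_w,\LL_w)=0$ for $i>0$, and the $T$-character of
$H^0(Y_w,\LL_w)$ is $\tF_w(x_1,\dotsc,x_m)$.
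\end{thm}

Vanishing theorems for the Lusztig variety of a single Weyl group
element are proved in~\cite{BHL}. We shall not need them.

\subsection{Affine Schur functions}
For $\gamma\in\Z^m$ let
$s_\gamma=\det(x_i^{\gamma_j+m-j})/\det(x_i^{m-j})$, and let
$e_1,\dotsc,e_m$ be the standard basis of $\Z^m$.

\begin{thm}\label{t:Weyl}
Let $\la$ be a partition with $\la_1<n$ and at most $m$ parts. Then
\begin{equation}\label{e:Weyl}
\tF_\la(x_1,\dotsc,x_m)=\sum_{\sigma\in S_m}\sigma\Biggl(x^\la
\prod_{\substack{1\le i<j\le m\\ j-i\le n-\la_i}}\frac{x_i}{x_i-x_j}\Biggr).
\end{equation}
Equivalently,
\[
\tF_\la(x_1,\dotsc,x_m)=\sum_J(-1)^{|J|}\,
s_{\la-\sum_{(i,j)\in J}(e_i-e_j)},
\]
where $J$ runs over the subsets of
$\{(i,j)\mid 1\le i<j\le m,\ j-i>n-\la_i\}$.
\end{thm}

For large $n$ this is Weyl's character formula. In general the right
side of \eqref{e:Weyl} is the fixed point formula for the line bundle
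of weight $\la$ on the Hessenberg variety~\cite{DPS} of flags with
$gF_i\subset F_{\min(m,\,i+n-\la_i)}$.

\begin{example}
Let $n=m=4$. For both $\la=(2,2)$ and $\la=(2,1,1)$ the only available
pair is $(1,4)$. Hence
\[
\tF_{22}=s_{22}-s_{1201}=s_{22},\qquad \tF_{211}=s_{211}-s_{1111}.
\]
It is shown in~\cite{LS} that $\tF_{[-1,4,1,6]}=\tF_{22}+\tF_{211}$.
Setting $x_4=0$ recovers Example~\ref{x:main}.
\end{example}

\subsection{Lorentzian property}
A homogeneous polynomial with nonnegative coefficients is
{\it Lorentzian}~\cite{BH} if its support is M-convex and each of its
iterated partial derivatives of degree two has at most one positive
eigenvalue. The zero polynomial is included, and the class is closed
under partial derivatives. Let $\Nor$ be the linear map
$x^\alpha\mapsto x^\alpha/(\alpha_1!\dotsm\alpha_m!)$, and write
$f(x^{-1})$ for $f(x_1^{-1},\dotsc,x_m^{-1})$.

\begin{thm}\label{t:Lor}
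For every $w\in\W$ and every $m$, the polynomials
\[
\Nor\bigl(\tF_w(x)\bigr)\qquad\text{and}\qquad
\Nor\bigl((x_1\dotsm x_m)^{n-1}\,\tF_w(x^{-1})\bigr)
\]
are Lorentzian.
\end{thm}

By \cite[Proposition 4.4]{BH} this has the following consequence.

\begin{cor}
For all $w\in\W$ and all $\alpha,i,j$,
\[
K_{w,\alpha}^2\ge K_{w,\alpha+e_i-e_j}\,K_{w,\alpha-e_i+e_j}.
\]
In particular the $k$-Kostka numbers and the cylindric Kostka numbers
are log-concave along every root.
\end{cor}

\subsection{The affine Schur expansion}\label{ss:coeff}
Write $\tF_w=\sum_\la a_w^\la\tF_\la$. The $a_w^\la$ are nonnegative
for geometric reasons~\cite{Lam2}. Theorems~\ref{t:trace}
and~\ref{t:Weyl} describe both sides of this equation in the same
terms: it expands the character of a Lusztig variety in characters of
Hessenberg varieties. We have not been able to make this expansion
manifestly positive. By~\cite{KLS} a counting rule would in particular
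multiply a Schubert class by an arbitrary Grassmannian Schubert class,
a problem for which we refer to~\cite{Yu}.

\section{Proof of the trace formula}
We draw the factorizations \eqref{e:def} as periodic pipe dreams, as
is customary, and read them by columns instead of rows. The columns
play the part of the juggling cards of Ehrenborg and
Readdy~\cite{ER}. They are identified with the operators $D_c$ by the
Yang--Baxter relation of Fomin and Stanley~\cite{FS}.

Take an array with rows $1,\dotsc,m$ from bottom to top and columns
indexed by $\Z$. A {\it cross} is a square in which one pipe runs from
west to east and one from north to south. An {\it elbow} is a square
in which one pipe runs from north to east and one from west to south.
A {\it filling} is an $n$-periodic tiling of the array by crosses and
elbows, with an elbow in every row. Its weight is
$\prod_ix_i^{\alpha_i}$, where $\alpha_i$ is the number of crosses in
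one period of row $i$. Every pipe enters at the top and leaves at the
bottom. The pipe entering in column $j$ is given the label $j+m$.

\begin{lem}\label{l:pipe}
The polynomial $\tF_w(x)$ is the total weight of the fillings such that
\begin{enumerate}
\item[(a)] for each $p$, the pipe labeled $p$ leaves in column $w(p)$;
\item[(b)] at each cross, the horizontal pipe has the smaller label.
\end{enumerate}
\end{lem}
\begin{proof}
Let $z(j)=j+1$. Suppose the crosses of a row occupy the columns
$A\subset\Z/n\Z$. A pipe entering this row in column $j$ leaves it in
column $j$ if $j\in A$, and otherwise in the first later column outside
$A$. In both cases this is column $w(A)z(j)$. Since
$zs_iz^{-1}=s_{i+1}$, a filling with rows $A_1,\dotsc,A_m$ satisfies
(a) if and only if
\[
w=w(A_1)\,w(A_2+1)\dotsm w(A_m+m-1).
\]

Assume (a). If $p<q$, then pipe $p$ starts on the southwest side of
pipe $q$. At a cross of two pipes the southwest one is horizontal, and
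the two change sides. So (b) holds if and only if no two pipes cross
twice. The pairs crossing an odd number of times are the inversions of
$w$. Hence (b) holds if and only if there are exactly $\ell(w)$ crosses
in a period.
\end{proof}

In such a filling, each pipe $p<w^{-1}(j)$ with $w(p)>j$ passes through
the east border of column $j$, so $c_j\le m$. Theorem~\ref{t:trace}
therefore holds when some $c_j>m$. From now on all $c_j\le m$.

Let $\A_m$ be the nilCoxeter algebra of $S_m$ over $R$. It has basis
$u_\sigma$ and generators $u_i=u_{\tau_i}$, where $u_\sigma u_i$ equals
$u_{\sigma\tau_i}$ if $\sigma(i)<\sigma(i+1)$ and is zero otherwise.
The elements $h_i(t)=1+tu_i$ satisfy
\begin{equation}\label{e:YB}
h_i(t)\,h_{i+1}(t+t')\,h_i(t')=h_{i+1}(t')\,h_i(t+t')\,h_{i+1}(t).
\end{equation}
We regard $\A_m$ as a subalgebra of $\A_{m+1}$ in the usual way, and
let $\iota:\A_m\to\A_{m+1}$ be the other embedding, $u_i\mapsto u_{i+1}$.
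Put
\[
B=h_m(x_m)\dotsm h_2(x_2)\,h_1(x_1)\in\A_{m+1}.
\]
If $\sigma\in S_{m+1}$ has $\sigma(1)=c+1$, and $\sigma'\in S_m$ is the
relative order of $\sigma(2),\dotsc,\sigma(m+1)$, then
$u_\sigma=u_c\dotsm u_1\,\iota(u_{\sigma'})$. So there are unique
$R$-linear operators $C_0,\dotsc,C_m$ on $\A_m$ with
\begin{equation}\label{e:C}
aB=\sum_{c=0}^mu_c\dotsm u_1\,\iota(C_ca)\qquad(a\in\A_m).
\end{equation}

\begin{lem}\label{l:column}
We have $\tF_w(x)=\tr(C_{c_n}\dotsm C_{c_1})$, where $\tr$ is the trace
on the free $R$-module $\A_m$.
\end{lem}
\begin{proof}
In a filling satisfying (a), the labels on the west border of column
$j$ form the set $P_j$ of Lemma~\ref{l:code}. Record their relative
order, from bottom to top, by $\sigma\in S_m$. The label $j+m$ at the
top of the column exceeds all of them.

For $0\le i\le m$ list the labels on the following edges of the column:
the west edges of rows $1,\dotsc,i$, the horizontal edge at height $i$,
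and the east edges of rows $i+1,\dotsc,m$. In passing from list $i$ to
list $i-1$, an elbow changes nothing, and a cross exchanges entries $i$
and $i+1$. Condition (b) permits the cross exactly when these entries
increase. So the tilings of the column satisfying (b) correspond, with
their weights, to the nonzero terms of $u_\sigma B$. By
Lemma~\ref{l:code}, the label leaving at the bottom is $w^{-1}(j)$
exactly when it is the $(c_j+1)$-st smallest in the list. Thus
$C_{c_j}$ is the transfer matrix of column $j$.

Since $P_{n+1}=P_1+n$, the trace enumerates the labeled tilings of
columns $1,\dotsc,n$ which satisfy (a) and (b), and in which the last
label of each row is its first label plus $n$. Each row of such a
tiling contains an elbow, because its label changes. Extending
periodically gives exactly the fillings of Lemma~\ref{l:pipe}.
\end{proof}

The $\partial_i$ satisfy the nilCoxeter relations. So for $\phi\in R$
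there is an $R$-linear map $\psi_\phi:\A_m\to R$ with
\[
\psi_\phi(u_{i_1}\dotsm u_{i_r})=\partial_{i_r}\dotsm\partial_{i_1}\phi .
\]

\begin{lem}\label{l:inter}
For $0\le c\le m$ we have $\psi_\phi\circ C_c=\psi_{D_c\phi}$.
\end{lem}
\begin{proof}
Let $\tau_i$ act on $\A_m$ and $\A_{m+1}$ through the coefficients.
For $1\le i<m$ and $a\in\A_m$ put
$\rho_i(a)=\tau_i(a)\,h_i(x_{i+1}-x_i)$. Call an $R$-linear map
$\psi:\A_m\to R$ {\it invariant} if $\psi\rho_i=\tau_i\psi$ for all
$i$. It suffices to test this on the basis, where it reads
$\psi(u_\sigma u_i)=\partial_i\psi(u_\sigma)$. Hence $\psi$ is
invariant if and only if $\psi=\psi_\phi$ for $\phi=\psi(1)$.

By \eqref{e:YB} with $t=x_{i+1}-x_i$ and $t'=x_i$,
\[
h_i(x_{i+1}-x_i)\,B=\tau_i(B)\,h_{i+1}(x_{i+1}-x_i).
\]
Thus $\rho_i(a)B=\tau_i(aB)\,h_{i+1}(x_{i+1}-x_i)$, and \eqref{e:C}
gives $C_c\rho_i=\rho_iC_c$. It follows that $\psi_\phi C_c$ is
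invariant, and we need only compute its value at $1$.

The terms of $B$ whose permutation sends $1$ to $c+1$ are those which
contain $u_1,\dotsc,u_c$ and do not contain $u_{c+1}$. Therefore
\[
C_c(1)=\om_c\,h_{m-1}(x_m)\dotsm h_{c+1}(x_{c+2}).
\]
Since $x_{i+1}$ commutes with $\partial_j$ for $j<i$, we obtain
\[
\psi_\phi(C_c(1))=\om_c\,(1+x_{c+2}\partial_{c+1})\dotsm
(1+x_m\partial_{m-1})\,\phi=D_c\phi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:trace}]
The Schubert polynomials ${\mathfrak S}_\sigma$, $\sigma\in S_m$, are a
basis of $R$ over $R^{S_m}$, and
$\partial_{\sigma'}{\mathfrak S}_\sigma=\delta_{\sigma,\sigma'}$
whenever $\ell(\sigma')\ge\ell(\sigma)$; see~\cite{Mac}. By
triangularity the maps $\psi_{{\mathfrak S}_\sigma}$ form an $R$-basis
of the dual of $\A_m$. The assignment $\phi\mapsto\psi_\phi$ is linear
over $R^{S_m}$. By Lemma~\ref{l:inter}, the transpose of
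$C_{c_n}\dotsm C_{c_1}$ has the same matrix in this basis as
$D_{c_1}\dotsm D_{c_n}$ has in the basis of Schubert polynomials. Now
apply Lemma~\ref{l:column}.
\end{proof}

\section{Consequences of the trace formula}
We use two general facts about varieties of closed galleries,
Propositions~\ref{p:gallery} and~\ref{p:volume}, which are proved in
Section~\ref{sec:geom}. Let $\ii$ be the concatenation, for
$j=1,\dotsc,n$, of the runs $(c_j+1,c_j+2,\dotsc,m-1)$. By
Lemma~\ref{l:code}(1), each of $1,\dotsc,m-1$ occurs in $\ii$.

Two flags $E^{j-1}$ and $E^j$ are joined by a gallery whose type is the
$j$-th run if and only if \eqref{e:card} holds. The gallery is then
unique: after the letter $a$, the flag is
\begin{equation}\label{e:mid}
E^j_1\subset\dotsb\subset E^j_a\subset E^{j-1}_{a+1}\subset\dotsb\subset V.
\end{equation}
Thus $Y_w$ is the variety $Y(\ii)$ of Section~\ref{sec:geom}.

\begin{proof}[Proof of Theorem~\ref{t:BW}]
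By Proposition~\ref{p:gallery} and Theorem~\ref{t:trace}, the variety
$Y=Y_w$ is smooth, projective and irreducible, and the equivariant
Euler characteristic of $\LL_w$ is $\tF_w(x)$. By the Kawamata--Viehweg
theorem \cite[Theorem 4.3.1]{Laz}, the higher cohomology vanishes if
$c_1(\LL_w)-K_Y$ is nef and big. We may assume $m\ge2$.

Let $\eta^j_a$ be the first Chern class of $(E^j_a)^*$. These classes
are nef, with $\eta^j_0=\eta^j_m=0$ and $\eta^n_a=\eta^0_a$. By
Proposition~\ref{p:gallery}(1) and \eqref{e:mid}, the letter $a$ of the
$j$-th run contributes $2\eta^j_a-\eta^j_{a-1}-\eta^{j-1}_{a+1}$ to
$-K_Y$. If $c_j<m$, the whole run contributes
\[
\eta^j_{m-1}-\eta^j_{c_j}+\eta^{j-1}_{c_j+1}
+\sum_{a=1}^{m-1}(\eta^j_a-\eta^{j-1}_a).
\]
If $c_j=m$, the run is empty and $E^j=E^{j-1}$. The sums over $a$
telescope as $j$ varies, and we find
\begin{equation}\label{e:nef}
c_1(\LL_w)-K_Y=\sum_{j\,:\,c_j<m}\bigl(\eta^j_{m-1}+\eta^{j-1}_{c_j+1}\bigr).
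\end{equation}
This class is nef.

To see that it is big, it suffices to show that the hyperplanes
$E^j_{m-1}$ with $c_j<m$ determine a general point of $Y$. The locus
where one step of the gallery is constant is the variety of a shorter
word, so it has smaller dimension. At a general point we therefore have
$E^j_a\ne E^{j-1}_a$ for $c_j<a<m$, and hence
\[
E^j_a=E^j_{a+1}\cap E^{j-1}_{a+1}\qquad(c_j<a<m-1).
\]
Extend the sequence of flags by $E^{j+n}=gE^j$. For $1\le a<m$, each
$E^j_a$ equals $E^{j'}_a$, where $j'\le j$ is the largest index with
$c_{j'}<a$. Such an index exists by Lemma~\ref{l:code}(1). Descending
induction on $a$ now recovers all the flags from the given hyperplanes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Weyl}]
Let $v$ be the Grassmannian element of shape $\la$, and define $w$ by
$w^{-1}(i)=1-v(1-i)$. The map $v\mapsto w$ is the anti-automorphism
$s_i\mapsto s_{-i}$, which sends $w(A)$ to $w(-A)$. Since $\tF_v$ is
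symmetric by Theorem~\ref{t:trace}, we have $\tF_w=\tF_v$. Also
$c_j(w)=c_{v(1-j)}(v)$, so \eqref{e:shape} holds for $w$. Finally
$w^{-1}(1)<\dotsb<w^{-1}(n)$, which gives $c_1\le\dotsb\le c_n$.

In $D_{c_1}\dotsm D_{c_n}$, each $\om_{c_j}$ now commutes with all the
factors to its right. So the product is $\pi_\ii\,x^\la$, where
$\pi_\ii$ is the product of the $\pi_i$ along $\ii$.

Let $E^0$ be the standard flag. Let $X_j$ be the set of flags $E^j$
that can be reached from $E^0$ by the first $j$ relations
\eqref{e:card}. We claim that
\[
X_j=\{F\mid F_a\subset E^0_{r_j(a)}\text{ for all }a\},
\]
where
\[
r_j(a)=\min\bigl(m,\ a+\#\{1\le j'\le j\mid c_{j'}<a\}\bigr).
\]
This is clear for $j=0$. Since the code increases, $r_j(a)=r_{j-1}(a)$
for $a\le c_j$, and $r_j(a)=r_{j-1}(a+1)$ for $c_j<a<m$. By induction
$X_j$ lies in the displayed set. Conversely let $F$ be in that set. Put
$G_a=F_a$ for $a\le c_j$. For $a=c_j+1,\dotsc,m$ in turn, choose $G_a$
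of dimension $a$ with
\[
G_{a-1}+F_{a-1}\subset G_a\subset E^0_{r_{j-1}(a)}.
\]
This is possible: the left side lies in the right side, and it has
dimension at most $a$ because $G_{a-1}$ and $F_{a-1}$ are equal or both
contain $F_{a-2}$. Then $G\in X_{j-1}$, and the pair $(G,F)$ satisfies
\eqref{e:card}. The claim follows.

The variety $X_n$ is the Schubert variety of the Demazure product of
$\ii$. Demazure's character formula \cite[\S3.3]{BK} says that, for all
$\mu\in\Z^m$, the equivariant Euler characteristic of
$\bigotimes_a(F_a/F_{a-1})^{-\mu_a}$ on $X_n$ is $\pi_\ii(x^\mu)$. By
the claim, $X_n$ is a tower of projective bundles. Its tangent weights
at $E^0$ are the $x_i/x_j$ with
$i<j\le r_n(i)=\min(m,i+n-\la_i)$. The fixed point formula on $X_n$
therefore gives $\pi_\ii=\sum_\sigma f_\sigma\sigma$ with
\[
f_{\rm id}=\prod_{i<j\le r_n(i)}(1-x_j/x_i)^{-1}.
\]
Now \eqref{e:Weyl} follows from Theorem~\ref{t:trace} and
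Lemma~\ref{l:Tr}. The second formula follows from
$s_\gamma=\sum_\sigma\sigma\bigl(x^\gamma\prod_{i<j}(1-x_j/x_i)^{-1}\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Lor}]
We have $D_m=\om_m$, and for $c<m$,
\[
D_c=\partial_{c+1}\dotsm\partial_{m-1}\,\om_{m-1}.
\]
So Proposition~\ref{p:volume} applies to $f=\tF_w(x)$, which has degree
at most $n-1$ in each variable. This proves the second assertion.

For the first, let $\theta$ be the automorphism
$x_a\mapsto x_{m+1-a}^{-1}$ of $\K$. It preserves $\K^{S_m}$, so
$\Tr(\theta D\theta)=\theta(\Tr D)$. We have
$\theta\pi_i\theta=\pi_{m-i}$ and $\theta(\om_c)=\om_{m-c}/\om_m$.
With $b=m-c$ this gives
\[
\om_m\,\theta D_c\theta=\om_b\,\pi_{b-1}\dotsm\pi_1,
\]
which is the identity operator when $b=0$. Let $b\ge1$, and substitute
$\pi_i=\om_{i-1}^{-1}\partial_i\,\om_i$. Moving the denominators to the
left and the numerators to the right, we get
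\[
\pi_{b-1}\dotsm\pi_1=(\om_1\dotsm\om_{b-2})^{-1}\,
\partial_{b-1}\dotsm\partial_1\,(\om_1\dotsm\om_{b-1}).
\]
Conjugation by $\delta=\om_1\dotsm\om_{m-1}$ removes the denominators
for all $b$ at once:
\begin{equation}\label{e:conj}
\delta\,(\om_m\,\theta D_c\theta)\,\delta^{-1}
=\om_b\,\om_{b-1}\,\partial_{b-1}\dotsm\partial_1 .
\end{equation}
Conjugation does not change a trace. Hence, with $b_j=m-c_j$,
\[
\om_m^n\,\tF_w(x^{-1})=\Tr\prod_{j\,:\,b_j\ge1}
\bigl(\om_{b_j}\om_{b_j-1}\,\partial_{b_j-1}\dotsm\partial_1\bigr).
\]
Some $b_j$ equals $m$, so every $\partial_i$ occurs on the right.
Proposition~\ref{p:volume} applies to this polynomial $f$, and
$\om_m^nf(x^{-1})=\tF_w(x)$.
\end{proof}

\section{A result on closed galleries}\label{sec:geom}
Let $\ii=(i_1,\dotsc,i_d)$ be any word in the letters $1,\dotsc,m-1$.
A {\it gallery} of type $\ii$ is a sequence $(F^0,\dotsc,F^d)$ of
complete flags in $V$ with $F^t_a=F^{t-1}_a$ for $a\ne i_t$. Following
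Lusztig~\cite{Lus}, let $Y(\ii)$ be the variety of galleries with
$F^d=gF^0$, where $g\in T$ is general. It carries the $T$-equivariant
line bundles $L^t_a=(F^t_a/F^t_{a-1})^*$. Let $y^t_a$ be their
equivariant first Chern classes, and identify $H_T^*({\rm pt})$ with
$R$.

The purpose of this section is to prove Proposition~\ref{p:volume}. We
first collect the basic properties of $Y(\ii)$.

\begin{prop}\label{p:gallery}
\begin{enumerate}
\item The variety $Y=Y(\ii)$ is smooth and projective of pure dimension
$d$. Its tangent bundle has the same class in equivariant $K$-theory as
$\bigoplus_{t=1}^dL^t_{i_t}\otimes(L^t_{i_t+1})^{-1}$.
\item If every letter occurs in $\ii$, then $Y$ is irreducible.
\item For monomials $p_0,\dotsc,p_d\in R$,
\begin{align*}
\Tr(p_0\pi_{i_1}p_1\dotsm\pi_{i_d}p_d)
&=\chi_T\Bigl(Y,\ \bigotimes_tp_t(L^t_1,\dotsc,L^t_m)\Bigr),\\
\Tr(p_0\partial_{i_1}p_1\dotsm\partial_{i_d}p_d)
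&=\int_Y\prod_tp_t(y^t_1,\dotsc,y^t_m).
\end{align*}
\end{enumerate}
\end{prop}
\begin{proof}
Let $Fl$ be the flag variety. The variety $Z$ of all galleries of type
$\ii$ is a tower of $d$ projective line bundles over $Fl$. The pairs
$(z,g')\in Z\times GL(V)$ with $F^d=g'F^0$ form a bundle over $Z$ whose
fibers are cosets of Borel subgroups. This is a smooth variety of
dimension $d+m^2$, and it maps properly and equivariantly to $GL(V)$.
By generic smoothness, the map is smooth over a dense open set stable
under conjugation, which contains the general element $g\in T$. Thus
$Z\to Fl\times Fl$ is transverse to the graph of $g$, and the preimage
$Y$ has pure dimension $d$. Since $T$ commutes with $g$, the normal
bundle of $Y$ is equivariantly isomorphic to the tangent bundle of $Fl$
at $F^0$. Subtracting it from the tangent bundle of $Z$ leaves the
relative tangent bundles of the tower. This proves (1).

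The $T$-fixed points of $Y$ are the closed galleries of coordinate
flags. They correspond to the sequences $(\sigma_0,\dotsc,\sigma_d)$ in
$S_m$ with $\sigma_t\in\{\sigma_{t-1},\sigma_{t-1}\tau_{i_t}\}$ and
$\sigma_d=\sigma_0$. At such a point $L^t_a$ has weight
$x_{\sigma_t(a)}$, and the tangent weights are the
$\sigma_t(x_{i_t}/x_{i_t+1})$.

Choose a one-parameter subgroup of $T$ on which $x_a/x_b$ is positive
for $a<b$. It has the same fixed points as $T$. By the
Bia\l ynicki-Birula decomposition, every connected component of $Y$
contains a fixed point at which all tangent weights are positive. There
$\sigma_t(i_t)<\sigma_t(i_t+1)$ for all $t$, so each $\sigma_t$ is equal
to $\sigma_{t-1}$ or shorter. As $\sigma_d=\sigma_0$, the sequence is
constant. If every letter occurs, then $\sigma_0$ has no descent and is
the identity. So there is just one component. This proves (2).

For (3), write $\pi_i=(1+\tau_i)(1-x_{i+1}/x_i)^{-1}$ and expand. By
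Lemma~\ref{l:Tr} the first trace is
\[
\sum_{(\sigma_0,\dotsc,\sigma_d)}
\frac{\prod_{t=0}^d\sigma_t(p_t)}
{\prod_{t=1}^d\sigma_t(1-x_{i_t+1}/x_{i_t})},
\]
summed over the fixed points. This is the Atiyah--Bott formula for the
Euler characteristic. The second equation follows in the same way from
$\partial_i=(1+\tau_i)(x_i-x_{i+1})^{-1}$ and localization in
equivariant cohomology.
\end{proof}

The passage from a torus-stable variety to a volume polynomial in the
next proof follows~\cite{HMMS}. We use \cite[Theorem 4.6]{BH}: if
$\xi_1,\dotsc,\xi_m$ are nef divisor classes on an irreducible
projective variety $X$ of dimension $e$, then
$\int_X(x_1\xi_1+\dotsb+x_m\xi_m)^e$ is Lorentzian.

\begin{prop}\label{p:volume}
Let $f$ be the trace of a product of operators $\partial_i$ and
$\om_a$ in which each of $\partial_1,\dotsc,\partial_{m-1}$ occurs. If
$x^\gamma f(x^{-1})$ is a polynomial, then
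$\Nor(x^\gamma f(x^{-1}))$ is Lorentzian.
\end{prop}
\begin{proof}
Let $\ii$ be the word of the $\partial_i$, and let $Y=Y(\ii)$. By
inserting factors $\om_0=1$, we may assume that the number $M$ of
factors $\om_a$ is at least $\max_a\gamma_a$. To a factor $\om_a$ with
$t$ divided differences to its left, attach the tautological bundle
$F^t_a$. Call the resulting bundles $G_1,\dotsc,G_M$. By
Proposition~\ref{p:gallery}(3),
\[
f=\int_Yc_{\rm top}^T(G_1^*\oplus\dotsb\oplus G_M^*).
\]

Let $Q=(V^*)^{M+1}$ and consider the vector subbundle
\[
{\mathcal E}=V^*\oplus G_1^\perp\oplus\dotsb\oplus G_M^\perp
\ \subset\ Y\times Q .
\]
Its total space is irreducible by Proposition~\ref{p:gallery}(2). The
quotient bundle is $\bigoplus_kG_k^*$, so the pushforward of the
equivariant class $[{\mathcal E}]$ to $H_T^*(Q)=R$ is $f$.

The space $Q$ is the sum of $m$ weight spaces of dimension $M+1$, with
weights $x_1,\dotsc,x_m$. Let $U\subset Q$ be the open set where all
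$m$ components are nonzero. Then $T$ acts freely on $U$, the quotient
is $(\PP^M)^m$, and $x_a$ restricts to the hyperplane class $\xi_a$ of
the $a$-th factor. Put
\[
X=\bigl({\mathcal E}\cap(Y\times U)\bigr)/T .
\]
This is a closed subvariety of a fiber product of flag bundles over
$(\PP^M)^m$, so it is projective. It is irreducible or empty, and its
fundamental class pushes forward to $f(\xi_1,\dotsc,\xi_m)$.

The polynomial $f$ has degree at most $M$ in each variable. If $X$ is
empty, it follows that $f=0$. Otherwise let $e=\dim X$. For
$|\alpha|=e$, the number $\int_X\xi^\alpha$ is the coefficient of
$\om_m^Mx^{-\alpha}$ in $f$. Hence
\[
\Nor\bigl(\om_m^Mf(x^{-1})\bigr)
=\frac1{e!}\int_X(x_1\xi_1+\dotsb+x_m\xi_m)^e,
\]
which is Lorentzian. Differentiating $M-\gamma_a$ times with respect to
$x_a$, for each $a$, gives $\Nor(x^\gamma f(x^{-1}))$.
\end{proof}

\begin{thebibliography}{HMMS}

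\bibitem[BB]{BB} A.~Bj\"orner and F.~Brenti,
\emph{Combinatorics of Coxeter groups}, Springer, 2005.

\bibitem[BMPS]{BMPS} J.~Blasiak, J.~Morse, A.~Pun and D.~Summers,
Catalan functions and $k$-Schur positivity,
\emph{J. Amer. Math. Soc.} \textbf{32} (2019).

\bibitem[BH]{BH} P.~Br\"and\'en and J.~Huh, Lorentzian polynomials,
\emph{Ann. of Math.} \textbf{192} (2020), 821--891.

\bibitem[BK]{BK} M.~Brion and S.~Kumar,
\emph{Frobenius splitting methods in geometry and representation theory},
Birkh\"auser, 2005.

\bibitem[BHL]{BHL} P.~Brosnan, J.~Hong and D.~Lee,
Geometry of regular semisimple Lusztig varieties, preprint, 2025.

\bibitem[DPS]{DPS} F.~De~Mari, C.~Procesi and M.~Shayman,
Hessenberg varieties, \emph{Trans. Amer. Math. Soc.} \textbf{332} (1992).

\bibitem[ER]{ER} R.~Ehrenborg and M.~Readdy,
Juggling and applications to $q$-analogues,
\emph{Discrete Math.} \textbf{157} (1996).

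\bibitem[FS]{FS} S.~Fomin and R.~Stanley,
Schubert polynomials and the nilCoxeter algebra,
\emph{Adv. Math.} \textbf{103} (1994).

\bibitem[HMMS]{HMMS} J.~Huh, J.~Matherne, K.~M\'esz\'aros and A.~St.~Dizier,
Logarithmic concavity of Schur and related polynomials,
\emph{Trans. Amer. Math. Soc.} \textbf{375} (2022), 4411--4427.

\bibitem[KLS]{KLS} A.~Knutson, T.~Lam and D.~Speyer,
Positroid varieties: juggling and geometry,
\emph{Compos. Math.} \textbf{149} (2013).

\bibitem[L1]{Lam} T.~Lam, Affine Stanley symmetric functions,
\emph{Amer. J. Math.} \textbf{128} (2006).

\bibitem[L2]{Lam2} T.~Lam, Schubert polynomials for the affine Grassmannian,
\emph{J. Amer. Math. Soc.} \textbf{21} (2008).

\bibitem[LS]{LS} T.~Lam and M.~Shimozono,
A Little bijection for affine Stanley symmetric functions,
\emph{S\'em. Lothar. Combin.} \textbf{54A} (2006), B54Ai.

\bibitem[LM]{LM} L.~Lapointe and J.~Morse,
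Quantum cohomology and the $k$-Schur basis,
\emph{Trans. Amer. Math. Soc.} \textbf{360} (2008).

\bibitem[Laz]{Laz} R.~Lazarsfeld,
\emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Lus]{Lus} G.~Lusztig, Character sheaves I,
\emph{Adv. Math.} \textbf{56} (1985).

\bibitem[Mac]{Mac} I.~G.~Macdonald,
\emph{Notes on Schubert polynomials}, Publications du LaCIM 6, 1991.

\bibitem[Mag]{Mag} P.~Magyar,
Schubert polynomials and Bott--Samelson varieties,
\emph{Comment. Math. Helv.} \textbf{73} (1998).

\bibitem[Ng]{Ng} K.-H.~Nguyen-Dang, with an appendix by Z.~Wang,
Richardson volume models for skew Schur and skew Schur $P/Q$-functions,
arXiv:2608.10516.

\bibitem[NW]{NW} K.-H.~Nguyen-Dang and Z.~Wang,
Chern flow and Chern moment algebras, preprint, 2026
(cited from memory; not used in the proofs).

\bibitem[Sta]{Sta} R.~Stanley,
On the number of reduced decompositions of elements of Coxeter groups,
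\emph{European J. Combin.} \textbf{5} (1984).

\bibitem[WZZ]{WZZ} B.~Wang, C.~X.~T.~Zhang and Z.-X.~Zhang,
Newton polytopes of dual $k$-Schur polynomials,
\emph{Adv. in Appl. Math.} (2025).

\bibitem[Yu]{Yu} T.~Yu,
Two-row Schur times Schubert via parallel classes of positroid varieties,
arXiv:2611.07351.

\bibitem[Zha]{Zha} P.~B.~Zhang,
Normalized skew Schur polynomials are Lorentzian, arXiv:2608.12266.

\end{thebibliography}
\end{document}
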